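\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\problem}[3]{\par\medskip\noindent
\begin{tabular}{@{\quad}l p{0.78\textwidth}}
\multicolumn{2}{@{\quad}l}{#1}\\
\textbf{Input:} & #2\\
\textbf{Goal:} & #3
\end{tabular}\par\medskip}

\title{On Rectangle Covers of Simple Orthogonal Polygons:\\ An Approximation Scheme via Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an orthogonal polygon with $n$ vertices. A \emph{rectangle cover} of $P$ is a family of axis-parallel rectangles whose union is $P$. Finding a smallest cover is NP-hard even when $P$ is simple. For simple polygons, the best approximation ratio known has been $2$ since 1989.

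We give an efficient polynomial-time approximation scheme for simple polygons. More generally, if $P$ has $h$ holes, we compute a cover with at most $\OPT+\eps n+c(\eps)h$ rectangles in time $f(\eps)n^{O(1)}$.

One step is an elementary instance of the principle of Raman and Singh that a cross-free system on a surface has a support on that surface. The horizontal and vertical chords of $P$ cross, but they become cross-free when drawn on different sheets of the doubled polygon. This yields a support of genus at most $h$ for all but one kind of rectangle. Rectangles of the remaining kind can exchange corners, and we select them by a linear program with few coupling constraints.
\end{abstract}

\section{Introduction}

A polygon is \emph{orthogonal} if each of its edges is horizontal or vertical, and \emph{simple} if it has no holes. We wish to write an orthogonal polygon as a union of as few axis-parallel rectangles as possible. The rectangles may overlap.

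\citet{CR94} proved that this problem is NP-hard for simple polygons, and \citet{Fra89} gave a $2$-approximation for them. With holes, the problem is APX-hard \citep{BD97}. To our knowledge, it has remained open whether simple polygons admit a PTAS, or indeed any ratio below $2$; see \citet{BR24} for a recent account. We show that they admit a PTAS.

A \emph{support} of a hypergraph is a graph on its vertices in which every hyperedge induces a connected subgraph. \citet{RS26} considered hypergraphs whose hyperedges come from connected subgraphs of a graph drawn on a surface. They showed that if the subgraphs are \emph{cross-free}, which roughly means that no two of them alternate around a common part, then there is a support on the same surface. Its separators lead to approximation schemes.

Rectangles are far from cross-free, since $k$ wide and $k$ tall rectangles can form a grid. In fact, \citet{BR24} constructed simple polygons for which the supports of the covering problem contain arbitrarily large bicliques. We get around this in three steps.

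First, we cut the boundary into short arcs. A point is \emph{deep} if the horizontal and the vertical chord through it end on no common arc. A small number of rectangles covers all deep points. After that, a rectangle is useful only near its corners.

Second, we glue two copies of $P$ along their boundaries. We draw the horizontal chords on one copy and the vertical chords on the other. The chords are now cross-free, and they define a support on the arcs. It takes care of every rectangle whose useful corners are linked by its sides.

Third, some rectangles are useful only at two opposite corners. For an example, take a large square and replace its top-left and bottom-right corners by staircases. Any step of one staircase spans a rectangle with any step of the other, so no sparse support exists for these rectangles. However, the same freedom lets them exchange corners. It is therefore enough to count how many corners of each kind are used.

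\subsection{Problems studied}

All rectangles are closed, axis-parallel and contained in $P$. Our main problem is the first one below. The second is a well-studied relaxation.

\problem{Interior Cover}{An orthogonal polygon $P$.}{Find a smallest family of rectangles whose union is $P$.}

\problem{Boundary Cover}{An orthogonal polygon $P$.}{Find a smallest family of rectangles whose union contains $\partial P$.}

An \emph{efficient} PTAS (EPTAS) is a $(1+\eps)$-approximation algorithm with running time $f(\eps)n^{O(1)}$, where the exponent does not depend on $\eps$.

\subsection{Related Work}

With holes allowed, Interior Cover appears in the list of \citet{GJ79} as rectilinear picture compression. \citet{CKSS81} proved a min-max theorem for orthogonally convex polygons, and \citet{Gyo84} extended it to vertically convex polygons. \citet{FK84} gave a polynomial-time algorithm for the latter class. For general polygons, the algorithm of \citet{Fra89} has ratio $O(\log n)$. \citet{KR03} improved this to $O(\sqrt{\log n})$.

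Planar graphs and their separators underlie the local-search schemes of \citet{MR10} and \citet{CH12}. \citet{RR20} unified these results through planar supports for non-piercing regions, and \citet{RS26} extended them to surfaces. The work closest to ours is that of \citet{BR24}. He constructed planar supports for Boundary Cover in simple polygons and obtained a PTAS for that problem by local search. He also showed that the same argument fails for Interior Cover.

We use several other known ideas. \citet{KK11} cut the boundary of a polygon into fragments and paid for pairs of fragments, in the context of guarding. For simple polygons, our doubling is a two-page book embedding \citep{BK79}. We choose the length of the arcs by shifting \citep{HM85,Bak94}. We round a linear program by counting the fractional variables of a basic solution, as in \citet{LST90}.

\section{Preliminaries}\label{sec:prelim}

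Throughout, $P$ is a connected orthogonal polygon with $n$ vertices and $h$ holes. Its boundary consists of $h+1$ disjoint simple cycles, and consecutive edges are perpendicular. The vertices of the holes are counted in $n$.

At every reflex vertex, extend the horizontal edge into $P$ until it meets the boundary. This cuts $P$ into at most $n$ rectangles, the \emph{horizontal slabs}. Their vertical sides lie on $\partial P$. The \emph{vertical slabs} are defined in the same way. A \emph{cell} is a two-dimensional intersection of a horizontal and a vertical slab.

\begin{definition}[Runs and boxes]
A \emph{row} is the horizontal midline of a horizontal slab, and a \emph{column} is the vertical midline of a vertical slab. Both are called \emph{runs}. Let $X$ be the set of points where a row crosses a column. A \emph{box} is a rectangle in $P$, possibly degenerate, whose corners belong to $X$.
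\end{definition}

The rows are pairwise disjoint, and so are the columns. The runs have at most $4n$ \emph{ends}. These are distinct points of $\partial P$, and every boundary cycle contains one. The points of $X$ are the centers of the cells. For $D\subseteq X$, let $\OPT(D)$ be the least number of rectangles that cover $D$. The horizontal slabs show that $\OPT(D)\le n$.

\begin{proposition}\label{prop:discrete}
Interior Cover and Boundary Cover are both equivalent to covering a suitable set $D\subseteq X$ by rectangles. Every $D\subseteq X$ has an optimal cover that consists of boxes.
\end{proposition}

\begin{proof}
Suppose that the top side of a rectangle meets the interior of a horizontal slab. The vertical sides of the slab lie on $\partial P$, so the entire top side lies in the slab, and the rectangle can be extended upwards. The other sides behave in the same way. Hence every maximal rectangle is a union of cells.

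Since any rectangle can be extended to a maximal one, we may take $D=X$ for Interior Cover. For Boundary Cover, we take the centers of the cells that have a side on $\partial P$.

Finally, replace each rectangle of a cover by the bounding box of the points of $X$ in it. The sides of this bounding box lie on runs, so it is a box.
\end{proof}

If $P$ has holes, a run need not separate it. We therefore work in the universal cover $\tP$, to which runs, boxes and boundary intervals all lift. For a simple polygon we have $\tP=P$, and the word ``lifted'' can be ignored. We need two facts.

\begin{enumerate}
\item[(F1)] A lifted run separates $\tP$ into two sides. Hence a connected subset of $\partial\tP$ that meets both sides contains an end of the run.
\item[(F2)] If each of two lifted rows crosses each of two lifted columns, then the four crossings are the corners of a lifted box.
\end{enumerate}

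Both hold because $\tP$ is simply connected. For (F2), note that the four runs contain a closed curve in $\tP$. Its projection is the boundary of a rectangle. This curve is contractible in $P$, so it encloses no hole.

\begin{definition}[Arcs]
Fix a starting point on each boundary cycle, and list the ends of runs along the cycle from there. For an integer $q\ge2$, split each list into blocks of $q$ consecutive ends, where the last block may be shorter. The boundary interval from the first to the last end of a block is an \emph{arc at scale $q$}.
\end{definition}

The arcs at scale $q$ are pairwise disjoint. Their number $m$ satisfies
\[
h+1\le m\le 4n/q+h+1 .
\]
If $q$ divides $q'$, then every arc at scale $q$ lies in an arc at scale $q'$.

\begin{definition}[Deep and shallow points]
A lifted point of $X$ is \emph{shallow at} a lifted arc if its lifted row and its lifted column both have an end on that lifted arc. A point $p\in X$ is shallow at an arc $A$ if some lift of $p$ is shallow at some lift of $A$. A point that is shallow at no arc is \emph{deep}.
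\end{definition}

At most $q^2$ points are shallow at a given arc. A point that is shallow at scale $q$ is also shallow at every multiple of $q$.

\begin{definition}[Diagonal boxes]
A box is \emph{diagonal} if two opposite corners are shallow and the other two are deep.
\end{definition}

A diagonal box is not degenerate. Each relation between lifts that we use can be decided by testing whether a few closed curves, made of pieces of runs and arcs, are contractible in $P$. This takes polynomial time, by reducing the corresponding closed walks in the adjacency graph of the horizontal slabs.

We also need the following separator theorem. \citet{DV95} show how to make a graph of genus $g$ on $m$ vertices planar by removing $O(\sqrt{gm})$ vertices. The planar case is due to \citet{LT80}.

\begin{theorem}[\citealp{LT80,DV95}]\label{thm:sep}
Let $s\ge1$, and let a graph with $m$ vertices be embedded on an orientable surface of genus $g$. In polynomial time one can find $O(m/\sqrt{s}+\sqrt{gm})$ vertices whose removal leaves components with at most $s$ vertices each.
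\end{theorem}

\section{Contribution}

\subsection{Existence of Supports}

For a box $R$, let $E(R)$ be the set of arcs at which some point of $X\cap R$ is shallow. These sets are the hyperedges of a hypergraph on the arcs. Our first result gives a support for this hypergraph once the diagonal boxes are left out.

\begin{restatable}{theorem}{thmsupport}\label{thm:support}
For every scale $q$, there is a graph $Q$ on the arcs, of genus at most $h$ and maximum degree at most $q$, with the following property. For every box $R$ that is not diagonal, $E(R)$ is empty or induces a connected subgraph of $Q$ of diameter at most $2$. The graph $Q$ and its embedding can be computed in polynomial time.
\end{restatable}

\subsection{Algorithms for Covering Problems}

Our main result is the following.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every $\eps>0$ there is a constant $c(\eps)$ such that, given $P$ and $D\subseteq X$, one can cover $D$ by at most
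\[
\OPT(D)+\eps n+c(\eps)h
\]
rectangles in deterministic time $f(\eps)n^{O(1)}$.
\end{restatable}

\begin{restatable}{corollary}{corptas}\label{cor:ptas}
Interior Cover and Boundary Cover admit an EPTAS on simple polygons. More generally, for every $\eps>0$ there is a $\delta>0$ such that both problems can be approximated within $1+\eps$ in time $f(\eps)n^{O(1)}$ on polygons with at most $\delta n$ holes.
\end{restatable}

The function $f$ is triply exponential in $1/\eps$. Our results do not improve the ratio of \citet{KR03} for polygons with arbitrarily many holes.

\medskip\noindent
\textbf{A guide to the reader:} Section~\ref{sec:deep} covers the deep points and shows that only the corners of a box matter afterwards. Section~\ref{sec:support} builds the support and uses it to split the remaining points into small groups. Section~\ref{sec:diagonal} treats diagonal boxes. The algorithm is in Section~\ref{sec:apps}, and Section~\ref{sec:conclusion} lists open questions.

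\section{Deep and Shallow Points}\label{sec:deep}

Fix a scale $q$ with $m$ arcs. The \emph{type} of a lifted row is the ordered pair of lifted arcs that contain its left and its right end. The type of a lifted column is defined likewise by its lower and its upper end. Two rows, or two columns, are \emph{parallel} if they have lifts of the same type. This is an equivalence relation.

\begin{lemma}\label{lem:classes}
There are $O(m)$ classes of parallel rows and $O(m)$ classes of parallel columns.
\end{lemma}

\begin{proof}
We consider rows; columns are symmetric. At most $m$ classes consist of rows whose lifts have both ends on one lifted arc. Choose one row from each of the other classes. Whenever two chosen rows have lifts whose types are the reverse of each other, discard one of the two. At least half of the chosen rows remain.

Regard $P$ as a subset of the sphere. Contract every arc to a vertex, and put an additional vertex in each of the $h+1$ components of the complement of $P$. The remaining rows are the edges of a plane multigraph, possibly with loops, on $m+h+1\le 2m$ vertices.

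Consider a face that is an open disk. It surrounds no additional vertex, so it lies in $P$ and lifts to $\tP$. If it had one side, that row would have a lift with both ends on one lifted arc. If it had two sides, those two rows would have lifts of equal or reversed types. Thus every such face has at least three sides, and Euler's formula bounds the number of edges by $6m$.
\end{proof}

Next we show that a deep crossing depends only on the types of the two runs.

\begin{lemma}\label{lem:types}
Suppose that a lifted row $g$ and a lifted column $v$ cross at a deep point. Then every lifted row of the type of $g$ crosses every lifted column of the type of $v$, and all these crossings are deep.
\end{lemma}

\begin{proof}
The two lifted arcs in the type of $g$ contain no end of $v$. By (F1), each of them lies on one side of $v$. These sides are different, because $g$ crosses $v$. Hence any lifted row $g'$ of the type of $g$ crosses $v$, and the crossing is deep. Now repeat the argument for $g'$ and $v$, with rows and columns exchanged.
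\end{proof}

\begin{lemma}\label{lem:deep}
The deep points can be covered by $O(m)$ boxes, which can be found in polynomial time.
\end{lemma}

\begin{proof}
For each class of parallel rows, fix the type of one lift of one of its members. Let $\mathcal G$ be the set of lifted rows of this type. Let $\mathcal V$ be the set of lifted columns that cross some row of $\mathcal G$ at a deep point. Both sets are finite.

By Lemma~\ref{lem:types}, every column of $\mathcal V$ crosses every row of $\mathcal G$. If $\mathcal V$ is not empty, then by (F2) the two extreme rows and the two extreme columns bound a lifted box, and this box contains all these crossings. Its projection covers every deep point whose row is in the given class. The bound now follows from Lemma~\ref{lem:classes}.
\end{proof}

The shallow points of a box are controlled by its corners.

\begin{lemma}\label{lem:corner}
If a point of a lifted box is shallow at a lifted arc $A$, then some corner of the lifted box is shallow at $A$.
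\end{lemma}

\begin{proof}
Let $g$ and $v$ be the lifted row and the lifted column through the point. Both have an end on $A$. Suppose that $A$ contains the upper end of $v$, and let $t$ be the lifted row along the top side of the box. Either $t=g$, or $t$ separates $g$ from the upper end of $v$. In both cases $t$ has an end on $A$, by (F1). If $A$ contains the lower end of $v$, the same holds for the row along the bottom side.

By symmetry, the column along the left or the right side also has an end on $A$. The row and the column that we have found meet at a corner.
\end{proof}

\section{Construction of Supports}\label{sec:support}

In the plane, rows and columns may form large grids. We choose a surface on which they do not cross at all.

\thmsupport*

\begin{proof}
Glue two copies of $P$ along their boundaries. The result is a closed orientable surface of genus $h$. Draw the rows on the first copy and the columns on the second. Then contract every arc to a point, which does not change the surface.

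The runs are now curves with disjoint interiors. In the terminology of \citet{RS26}, they form a cross-free system whose terminals are the arcs. Since they meet only at terminals, no vertex bypassing is needed, and we can write the support down directly. Join two distinct arcs in $Q$ whenever some run has an end on each of them. The drawing embeds $Q$ on the surface. Every arc contains at most $q$ ends, so all degrees are at most $q$.

Let $R$ be a box that is not diagonal, and let $A,A'\in E(R)$. By Lemma~\ref{lem:corner}, there are corners $z$ and $z'$ of $R$ that are shallow at $A$ and at $A'$, respectively.

If $z$ and $z'$ lie on a common side of $R$, then the run along that side has an end on $A$ and an end on $A'$. Hence $A$ and $A'$ are equal or adjacent in $Q$.

Otherwise $z$ and $z'$ are opposite. As $R$ is not diagonal, a third corner is shallow at some arc $A''\in E(R)$. By the previous case, $A''$ is equal or adjacent to each of $A$ and $A'$.
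\end{proof}

We now use the separators of $Q$. Apply Theorem~\ref{thm:sep} with $s=q^8$. We obtain a set $Z$ of $O(m/q^4+\sqrt{hm})$ arcs such that every component of $Q-Z$ has at most $q^8$ arcs. Let $Z^+$ be the set of arcs at distance at most $2$ from $Z$. Then $|Z^+|\le3q^2|Z|$.

Call a point of $D$ \emph{residual} if it is shallow, but not at any arc of $Z^+$. The arcs at which a point is shallow contain ends of its row, so any two of them are adjacent in $Q$. Hence, for a residual point, they all lie in one component of $Q-Z$. This partitions the residual points into \emph{groups} $D_1,\dots,D_k$, one for each component that occurs.

\begin{lemma}\label{lem:groups}
The following statements hold.
\begin{enumerate}
\item[(i)] The points of $D$ that are not residual can be covered in polynomial time by $O(m+q^8h)$ boxes.
\item[(ii)] Every group has at most $q^{10}$ points.
\item[(iii)] A box that is not diagonal meets at most one group.
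\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cover the deep points by Lemma~\ref{lem:deep}. Use one more box for each point that is shallow at an arc of $Z^+$. The number of such points is at most
\[
3q^4|Z|=O\bigl(m+q^4\sqrt{hm}\bigr)=O(m+q^8h).
\]

Statement (ii) holds because at most $q^2$ points are shallow at each of the at most $q^8$ arcs of a component.

For (iii), suppose that a box $R$ is not diagonal and contains a residual point. Then $E(R)$ contains an arc outside $Z^+$. By Theorem~\ref{thm:support}, the set $E(R)$ is connected and has diameter at most $2$. It therefore avoids $Z$ and lies in one component of $Q-Z$.
\end{proof}

\section{Diagonal Boxes}\label{sec:diagonal}

We first show that what a diagonal box covers at one of its shallow corners does not depend on the other one. A \emph{direction} is one of north-east, north-west, south-east and south-west.

\begin{definition}[Wedges]
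Let $z$ be a shallow point and $\sigma$ a direction. The \emph{wedge} $W(z,\sigma)$ is the set of all points $p\in X$ in the closed quadrant $\sigma$ at $z$ with the following property: $z$ and $p$ are opposite corners of a box, and in a lift of this box they are shallow at the same lifted arc.
\end{definition}

\begin{lemma}\label{lem:wedge}
Let $R$ be a diagonal box with shallow corners $z$ and $z'$. Let $\sigma$ and $\sigma'$ be the directions in which $R$ extends from them. Then the set of shallow points in $R$ is $W(z,\sigma)\cup W(z',\sigma')$.
\end{lemma}

\begin{proof}
Lift $R$. By Lemma~\ref{lem:corner}, every shallow point of $R$ is shallow at the same lifted arc as some corner. That corner is $z$ or $z'$, so the point lies in one of the two wedges.

For the converse, we may assume by symmetry that $z$ is the top-left corner and that $p\in W(z,\sigma)$. Lift the box spanned by $z$ and $p$ so that it shares its corner $z$ with the lift of $R$. Let $A$ be a lifted arc at which both $z$ and $p$ are shallow.

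Suppose that $p\notin R$, say because $p$ is strictly to the right of $R$. Let $t$, $\ell$ and $r$ be the lifted runs along the top, left and right sides of $R$, and let $v$ be the lifted column through $p$. The row $t$ crosses $\ell$, $r$ and $v$ in this order, so $r$ separates $\ell$ from $v$. Both $\ell$ and $v$ have an end on $A$. By (F1), so does $r$. Since $t$ also has an end on $A$, the top-right corner of $R$ is shallow. This is a contradiction.
\end{proof}

To exchange corners between diagonal boxes we need some slack, which a second scale provides. We call $q$ the \emph{fine} scale and $\hat q=q^{23}$ the \emph{coarse} scale. Let $\hat m$ be the number of coarse arcs. Unless we say otherwise, all terms still refer to the fine scale.

\begin{definition}[Flexible boxes and stubs]
A diagonal box is \emph{flexible} if its two deep corners are deep at the coarse scale as well. In the notation of Lemma~\ref{lem:wedge}, the pairs $(z,\sigma)$ and $(z',\sigma')$ are then its two \emph{stubs}.

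Two stubs are of the same \emph{kind} if they have the same direction, and their points have lifts whose rows have the same coarse type and whose columns have the same coarse type.

Two kinds are \emph{compatible} if some flexible box has one stub of each kind.
\end{definition}

Compatible kinds have opposite directions, so they are distinct. The next two lemmas show that there are few kinds, and that only the kinds matter when stubs are paired.

\begin{lemma}\label{lem:kinds}
The number $K$ of kinds is $O(q^{12}\hat m)$.
\end{lemma}

\begin{proof}
Fix one lift of each coarse arc. For such a lift $C$, let $a(C)$ be the number of coarse types of rows in which $C$ occurs. Define $b(C)$ likewise for columns. A class of parallel runs contributes at most one type for each of its two ends. By Lemma~\ref{lem:classes} at the coarse scale,
\[
\sum_C\bigl(a(C)+b(C)\bigr)=O(\hat m).
\]

The point of any stub has a lift that is shallow at a fine arc inside one of the fixed lifts $C$. For a given $C$, there are at most $(\hat q/q)\,q^2=q^{24}$ such lifted points. Also, at most $a(C)b(C)$ pairs of coarse types occur among them. As there are four directions,
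\[
K\le4\sum_C\min\{a(C)b(C),\,q^{24}\}
\le4q^{12}\sum_C\sqrt{a(C)b(C)}
\le2q^{12}\sum_C\bigl(a(C)+b(C)\bigr).
\]
The lemma follows.
\end{proof}

\begin{lemma}\label{lem:exchange}
If the stubs $(z_1,\sigma)$ and $(z_1',\sigma')$ are of compatible kinds, then some box contains $W(z_1,\sigma)\cup W(z_1',\sigma')$.
\end{lemma}

\begin{proof}
Let $R$ be a flexible box whose stubs $(z,\sigma)$ and $(z',\sigma')$ are of these two kinds. By symmetry, let $z$ be its top-left corner and $z'$ its bottom-right corner. Lift $R$, and let $t,b,\ell,r$ be the lifted runs along its top, bottom, left and right sides.

Lift $z_1$ so that its row $t_1$ and its column $\ell_1$ have the coarse types of $t$ and $\ell$. Lift $z_1'$ so that its row $b_1$ and its column $r_1$ have the coarse types of $b$ and $r$.

The crossing of $t$ with $r$ and the crossing of $b$ with $\ell$ are deep at the coarse scale. By Lemma~\ref{lem:types}, $t_1$ crosses $r_1$ and $b_1$ crosses $\ell_1$. These two crossings are deep at the coarse scale, and hence at the fine scale. By (F2), the runs $t_1,b_1,\ell_1,r_1$ bound a box $R_1$. It is diagonal, and its shallow corners are $z_1$ and $z_1'$.

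It remains to check that $z_1'$ lies below and to the right of $z_1$. Since $z'$ is shallow, some lifted coarse arc $C$ contains an end of $b$ and an end of $r$. It contains no end of $t$, because the crossing of $t$ and $r$ is deep at the coarse scale. As $b$ lies below $t$, so does $C$. Hence $C$ contains the lower end of $r$.

Types are ordered pairs. Therefore $C$ contains the lower end of $r_1$ and an end of $b_1$, but no end of $t_1$. Since $r_1$ crosses $t_1$, the arc $C$ lies below $t_1$, and so does $b_1$. The same argument, with rows and columns exchanged, shows that $r_1$ lies to the right of $\ell_1$.

Thus $R_1$ extends from $z_1$ in direction $\sigma$ and from $z_1'$ in direction $\sigma'$. By Lemma~\ref{lem:wedge}, it contains both wedges.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Covering the Residual Points}

Keep the scale $q$ fixed. Every point of a wedge $W(z,\sigma)$ is shallow at an arc at which $z$ is shallow, and any two such arcs are adjacent in $Q$. Hence a wedge meets at most one group.

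Let $\mathcal S_j$ be the set of stubs whose wedges meet $D_j$. The sets $\mathcal S_j$ are pairwise disjoint. The point of a stub in $\mathcal S_j$ is shallow at an arc of the component of $D_j$, so $|\mathcal S_j|\le4q^{10}$.

For $S\subseteq\mathcal S_j$, let $\alpha_j(S)$ be the least number of boxes needed to cover the points of $D_j$ that lie outside the wedges of $S$. Put
\[
c_j(S)=|S|+\alpha_j(S).
\]
Then $0\le c_j(S)\le5q^{10}$. There are $O(n^4)$ boxes, and $|D_j|\le q^{10}$. Hence all these numbers, together with the corresponding covers, can be computed in time $2^{O(q^{10})}n^{O(1)}$.

Our program has a variable $\lambda_{j,S}\ge0$ for each group $D_j$ and each $S\subseteq\mathcal S_j$. It also has a variable $y_{\kappa\kappa'}\ge0$ for each unordered pair of compatible kinds, which counts how many pairs of stubs of these kinds share a box. We regard a kind as a set of stubs.
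\begin{align*}
\text{minimize}\quad&\sum_{j}\sum_{S\subseteq\mathcal S_j}c_j(S)\,\lambda_{j,S}-\sum_{\{\kappa,\kappa'\}}y_{\kappa\kappa'}\\
\text{subject to}\quad&\sum_{S\subseteq\mathcal S_j}\lambda_{j,S}=1&&\text{for every group }D_j,\\
&\sum_{\kappa'}y_{\kappa\kappa'}\le\sum_j\sum_{S\subseteq\mathcal S_j}|S\cap\kappa|\,\lambda_{j,S}&&\text{for every kind }\kappa.
\end{align*}

\begin{lemma}\label{lem:sound}
An integral solution of value $w$ yields a cover of the residual points by at most $w$ boxes.
\end{lemma}

\begin{proof}
Let $S_j$ be the set chosen for $D_j$. The constraints for the kinds allow us to form pairwise disjoint pairs of chosen stubs, with $y_{\kappa\kappa'}$ pairs of kinds $\kappa$ and $\kappa'$. By Lemma~\ref{lem:exchange}, one box covers both wedges of a pair. By Lemma~\ref{lem:wedge}, one box covers the wedge of an unpaired stub. The rest of $D_j$ is covered by $\alpha_j(S_j)$ boxes. The total is $w$.
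\end{proof}

Fix an optimal cover $\mathcal O$ of $D$ by boxes. Let $e(q)$ be the number of boxes in $\mathcal O$ that are diagonal at scale $q$ but not flexible.

\begin{lemma}\label{lem:complete}
The program has a solution of value at most $\OPT(D)+e(q)$.
\end{lemma}

\begin{proof}
Go through the flexible boxes of $\mathcal O$ one at a time. For each, select those of its stubs that belong to some $\mathcal S_j$ and have not been selected before. If both stubs are selected, add $1$ to the variable $y_{\kappa\kappa'}$ of their kinds. Let $S_j$ be the set of selected stubs in $\mathcal S_j$, and put $\lambda_{j,S_j}=1$.

This solution is feasible. Each flexible box contributes at most $1$ to $\sum_j|S_j|-\sum y_{\kappa\kappa'}$.

By Lemma~\ref{lem:wedge}, the selected wedges contain every residual point that lies in a flexible box of $\mathcal O$. Hence $\alpha_j(S_j)$ is at most the number of other boxes of $\mathcal O$ that meet $D_j$. A box that is not diagonal meets at most one group, by Lemma~\ref{lem:groups}(iii). A diagonal box meets at most two groups, by Lemma~\ref{lem:wedge}. Adding up gives the bound.
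\end{proof}

\begin{lemma}\label{lem:round}
In time $2^{O(q^{10})}n^{O(1)}$, one can find an integral solution whose value exceeds the optimum of the linear program by at most $5q^{10}K$.
\end{lemma}

\begin{proof}
The program is feasible and bounded, and it has $2^{O(q^{10})}n^{O(1)}$ variables. Compute a basic optimal solution. Apart from non-negativity there are $k+K$ constraints, so at most $k+K$ variables are nonzero.

Every group has at least one nonzero variable $\lambda_{j,S}$. Call a group \emph{fractional} if it has more than one. The number of fractional groups plus the number of nonzero variables $y_{\kappa\kappa'}$ is then at most $K$.

For each fractional group, choose $S=\mathcal S_j$. This does not decrease the right-hand side of any constraint for a kind, and it raises the value by at most $5q^{10}$. Then round each $y_{\kappa\kappa'}$ down. This preserves feasibility and costs less than $1$ per nonzero variable.
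\end{proof}

\subsection{The Approximation Scheme}

It remains to find a scale $q$ for which $e(q)$ is small.

\thmmain*

\begin{proof}
Let $T\ge2$ be an integer, to be fixed below. Put $q_0=T$ and $q_{i+1}=q_i^{23}$. For each $i\in\{0,\dots,T-1\}$, do the following with $q=q_i$. Cover the points that are not residual by Lemma~\ref{lem:groups}(i). Cover the residual points by Lemmas~\ref{lem:round} and~\ref{lem:sound}. Return the smallest of the $T$ covers.

A box that is counted in $e(q_i)$ has a corner that is deep at scale $q_i$ and shallow at scale $q_{i+1}$. Since $q_i$ divides $q_{i+1}$, a point that is shallow at one scale is shallow at all later scales. Each corner therefore has this property for at most one $i$. It follows that
\[
\sum_{i=0}^{T-1}e(q_i)\le4|\mathcal O|\le4n ,
\]
so some $q=q_i$ satisfies $e(q)\le4n/T$.

For this scale we have $m\le4n/q+h+1$ and $\hat m\le4n/q^{23}+h+1$. By Lemmas~\ref{lem:groups}(i), \ref{lem:kinds}, \ref{lem:complete} and~\ref{lem:round}, the size of the cover exceeds $\OPT(D)$ by at most
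\[
O(m+q^8h)+e(q)+O(q^{22}\hat m)
=O\!\left(\frac nT+q^{22}(h+1)\right).
\]
Here we used $q\ge T$.

Choose $T=\Theta(1/\eps)$ so that the excess is at most $\eps n/2+c(\eps)(h+1)$, where $c(\eps)=O(q_T^{22})$. If $n\ge2c(\eps)/\eps$, this is at most $\eps n+c(\eps)h$. Otherwise $n$ is bounded in terms of $\eps$, and we solve the instance exactly by exhaustive search. Since $q_T=T^{23^T}$, the running time is $f(\eps)n^{O(1)}$.
\end{proof}

\corptas*

\begin{proof}
The outer boundary has four more convex vertices than reflex ones, and each hole has four more reflex vertices than convex ones. Hence $P$ has $n/2+2-2h$ convex vertices. A maximal rectangle can contain a convex vertex of $P$ only as one of its four corners. If $h\le n/8$, the optimum of either problem is therefore at least $n/16$.

Choose $D$ by Proposition~\ref{prop:discrete}, apply Theorem~\ref{thm:main} with $\eps/32$, and extend all rectangles to maximal ones. Put
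\[
\delta=\min\left\{\frac18,\ \frac{\eps}{32\,c(\eps/32)}\right\}.
\]
If $h\le\delta n$, the additive error is at most $\eps n/16\le\eps\cdot\OPT$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that covering a simple orthogonal polygon by rectangles admits an EPTAS. As the problem is NP-hard, this settles its approximability. The support came from a change of surface: chords that cross in the polygon are cross-free on its double.

Several questions remain. Our dependence on $\eps$ is large because we try a long sequence of scales. Can it be made singly exponential?

For polygons with arbitrarily many holes, the optimum can be much smaller than $n$, and an additive error of $\eps n$ is of no use. We have not resolved whether a constant ratio is possible there.

Finally, the dual problem asks for a largest set of points of $P$, no two of which lie in a common rectangle. Diagonal boxes then impose constraints instead of offering choices, and our exchange argument does not apply. Does this problem admit a PTAS on simple polygons?

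\end{document}
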